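\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Collinear helium]
{The Cartan geometry and symbolic dynamics of collinear helium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Helium atom, Finsler geometry, hyperbolicity, symbolic dynamics}

\begin{abstract}
We study the classical two-electron atom with the electrons on a line, on
opposite sides of the nucleus. Since the early 1990s it has been
conjectured, on numerical grounds, that its periodic orbits are all
hyperbolic and correspond one-to-one to periodic binary sequences. We
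prove this for every nuclear charge $Z\geq 2$, in particular for helium,
and extend the correspondence to all orbits on which neither electron
escapes and no triple collision occurs. The proof treats the orbits as
geodesics in momentum space and controls the curvature term of their
Jacobi equation.
\end{abstract}

\maketitle

\section{Introduction}

In the classical model of a two-electron atom, a fixed nucleus of charge
$Z$ attracts two electrons which repel each other. Helium is the case
$Z=2$. The motions along a line through the nucleus, with one electron on
each side, form an invariant subsystem called the $eZe$ configuration. We
consider it at negative energy. A collision of one electron with the
nucleus is regularized as a bounce, while a triple collision terminates the
orbit. The {\em code} of an orbit is the sequence of symbols $1$ and $2$
which records the order in which the electrons hit the nucleus. Numerical
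experiments led Ezra, Richter, Tanner and Wintgen \cite{ERTW,WRT,RTW} to
the conjecture that this system is completely chaotic: every periodic orbit
is hyperbolic, and every nonconstant periodic sequence is the code of
exactly one periodic orbit. See \cite{TRR} for a survey. We are not aware
of an earlier proof of hyperbolicity or of uniqueness for any value of $Z$.

Our approach comes from the work of Cieliebak, Frauenfelder and van Koert
on the rotating Kepler problem \cite{CFK}. Following Moser \cite{M}, they
take the momentum as the base point and the position as the covector. The
energy hypersurface is then fiberwise convex, so it defines a Cartan
structure, the Legendre dual of a Finsler metric. They suggest searching
for hyperbolic orbits by means of its curvature. Lee \cite{Lee} proved the
same convexity for Hill's lunar problem. Collinear helium is fiberwise
convex as well, although its fibers resemble hyperbolas rather than ovals.
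The curvature term in its Jacobi equation is very simple. It is defocusing
exactly when one electron moves inwards and the other one outwards. We show
that these parts of an orbit always outweigh the others, and obtain the
first half of the conjecture.
\\ \\
\textbf{Theorem~A:} \emph{Let $Z\geq 2$. Every compact invariant set of the
regularized $eZe$ flow at negative energy is uniformly hyperbolic. In
particular, every periodic orbit is hyperbolic.}
\\ \\
The proof gives more, namely a return map which preserves a partial order
of the plane. This makes it possible to compare orbits which are far apart.
Call a sequence in $\{1,2\}^\Z$ {\em admissible} if each symbol occurs
infinitely often in the past and in the future. In the remaining sequences
an electron arrives from infinity or escapes to infinity. The second half
of the conjecture is contained in the following statement.
\\ \\
\textbf{Theorem~B:} \emph{Let $Z\geq 2$ and fix a negative energy. Every
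admissible sequence is the code of exactly one solution whose zeroth
collision takes place at time $0$.}
\\ \\
Thus for $n\geq2$ the prime periodic orbits with $n$ collisions correspond
bijectively to the primitive cyclic binary words of length $n$. We also
deduce that the bounded orbits fill a set of measure zero, see
Corollary~\ref{cor:measure}.

The interest of the conjecture lies in the semiclassical theory of helium.
The computation of energy levels in \cite{ERTW,WRT} is a sum over periodic
orbits, and it assumes that the binary words list each orbit once and that
no orbit is stable. Numerical evidence of this kind can be misleading. For
the anisotropic Kepler problem, Gutzwiller's analogous conjecture fails at
low anisotropy because of stable orbits found by Broucke, see \cite{SSK}.
The closest earlier work on the $eZe$ configuration that we know of is by
Bai, Gu and Yuan \cite{BGY} and by Sano \cite{S}, who combine McGehee's
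blow-up of triple collision \cite{McG} with numerical integration.
Existence proofs for particular collinear periodic orbits, mainly with both
electrons on the same side, are given in \cite{CFV,Zh}.

Several of our tools are classical. Monotone quadratic forms go back to
Lewowicz \cite{Lew}, and forms built from the energies of the individual
particles were used by Wojtkowski for falling balls \cite{W}. The large
velocities produced near triple collision were discovered by McGehee
\cite{McG}. The existence part of Theorem~B follows the usual construction
of a horseshoe, as in \cite{M2}. The new ingredients are
Propositions~\ref{prop:integral} and~\ref{prop:form}.

Two questions are left open. Our estimates use $Z\geq 2$, so they do not
cover the negative hydrogen ion $Z=1$. We also do not decide whether the
unbounded orbits with admissible code have measure zero.

\section{A family of radial motions}

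Let $\varphi$ be a continuous function with $\frac12\leq\varphi\leq 1$, and
let $z(\tau)>0$ satisfy
$$
   \ddot z=-\frac{\varphi(\tau)}{z^2},\qquad \dot z>0
$$
on some interval. Set $m=\dot z\sqrt z$ and
$$
   \Theta(z,\dot z)=z^{3/2}\max\Big\{\frac1{1+m},\ \frac89-\frac m3\Big\},
   \qquad
   \alpha=\frac{\tau\dot z}{z},\qquad
   \gamma=-\frac{\tau\ddot z}{\dot z}.
$$
Note that $\Theta$ is decreasing in $\dot z$ and tends to $0$ with $z$.

\begin{lemma}\label{lem:radial}
Suppose that $\tau\geq\Theta(z,\dot z)$ holds at the beginning of the
interval, possibly in the limit. Then it holds throughout, and
$$
   \gamma+\tfrac32\alpha\geq 1,\qquad \gamma+3\alpha\geq\tfrac74 .
$$
Moreover, $\gamma\geq\frac14$ wherever $\varphi\geq\frac78$ and
$m^2\leq 2$.
\end{lemma}

\begin{proof}
The derivative of $z^{3/2}\theta(m)$ along the motion is
$\frac32m\theta+(\frac12m^2-\varphi)\theta'$. For the two functions $\theta$
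in the definition of $\Theta$ it equals
$$
   \frac{m^2+\frac32m+\varphi}{(1+m)^2}\qquad\text{and}\qquad
   \frac{2+\varphi-2(m-1)^2}{3}.
$$
Both are at most $1$, which proves the first claim. Hence
$\alpha\geq m\theta$ and $\gamma\geq\varphi\theta/m$ for both choices of
$\theta$. The first choice gives
$$
   \gamma+\tfrac32\alpha\geq 1+\frac{(m-1)^2}{2m(1+m)},\qquad
   \gamma+3\alpha\geq\frac74+\frac{(m-1)(5m-2)}{4m(1+m)},
$$
and the second one gives
$$
   \gamma+3\alpha\geq\frac74+\frac{1+3(1-2m)^2(5-3m)}{36m}.
$$
We use the former bound on $\gamma+3\alpha$ for $m\geq1$ and the latter for
$m\leq 1$. Under the additional hypotheses,
$\gamma\geq\frac78(2+\sqrt2)^{-1}>\frac14$.
\end{proof}

\section{Helium in momentum space}

Let $x,y>0$ be the distances of the electrons from the nucleus and $u,v$
their momenta. In suitable units the Hamiltonian is
$$
   H=\frac{u^2+v^2}{2}-U(x,y),\qquad
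   U=\frac1x+\frac1y-\frac{\eps}{s},\qquad s=x+y,\qquad
   \eps=\frac1Z\in\big(0,\tfrac12\big].
$$
The scaling $(x,y,t)\mapsto(\lambda x,\lambda y,\lambda^{3/2}t)$ takes
solutions to solutions and preserves the sign of $H$. We take $H=-1$,
except when we rescale within a proof. With $\xi=x/s$ the equations of
motion are $\dot x=u$, $\dot y=v$, $\dot u=-f_1$, $\dot v=-f_2$, where
$$
   f_1=\frac{\varphi_1}{x^2},\qquad f_2=\frac{\varphi_2}{y^2},\qquad
   \varphi_1=1-\eps\xi^2,\qquad \varphi_2=1-\eps(1-\xi)^2 .
$$
In particular $\frac12\leq\varphi_i\leq1$. The system is invariant under
time reversal and under exchange of the electrons, and we shall apply our
statements in all their symmetric forms. We abbreviate
$$
   g=-U_{xy}=\frac{2\eps}{s^3}.
$$

\begin{lemma}\label{lem:convex}
The Hessian of $U$ is positive definite. Hence over each momentum $(u,v)$
the energy hypersurface is a strictly convex curve.
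\end{lemma}

\begin{proof}
We have $U_{xx}=2x^{-3}-g>0$ and $U_{yy}=2y^{-3}-g$. The determinant is
$4(xy)^{-3}\big(1-\eps(x^3+y^3)/s^3\big)>0$.
\end{proof}

The function $F^*=\big(1+\frac12(u^2+v^2)\big)/U(x,y)$ is homogeneous of
degree one in $(x,y)$, and $\{H=-1\}=\{F^*=1\}$. So the orbits are the
geodesics of a Cartan structure on the momentum plane, as in \cite{CFK},
but now of Lorentzian signature.

We regularize binary collisions by adding $u=\infty$ and $v=\infty$. Put
$\eta=1/u$. Near $\eta=0$ the equation $H=-1$ gives $x$ as $\eta^2$ times a
positive analytic function of $(\eta,y,v)$. After multiplication by $x$ the
vector field is analytic in these coordinates and transverse to
$\{\eta=0\}$. Doing the same for $v$ we obtain a flow on a $3$-manifold
$\Sigma$. A dot always denotes the derivative in the original time.

The individual energies $E_1=\frac12u^2-\frac1x$ and
$E_2=\frac12v^2-\frac1y$ are continuous on $\Sigma$ and satisfy
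\begin{equation}\label{eq:energies}
   \dot E_1=\frac{\eps u}{s^2},\qquad \dot E_2=\frac{\eps v}{s^2},\qquad
   E_1+E_2=-1-\frac\eps s,\qquad E_2<\frac1x,\qquad E_1<\frac1y .
\end{equation}
A {\em turning point} is a moment at which $u=0$ or $v=0$. A {\em flight}
is the motion of an electron from one of its collisions to the next. During
a flight its energy is largest at its turning point, and is therefore
negative. An electron which moves outwards forever is unbounded, because
otherwise its deceleration would be bounded away from zero.

\begin{lemma}\label{lem:elementary}
\textup{(i)} Suppose that the first electron falls into the nucleus and
rises again while $v>0$. Then it passes each position more slowly on the
way out than on the way in.

\textup{(ii)} The number of collisions of the second electron during a fall
of the first one from a turning point at distance $X$ tends to infinity
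with $X$, uniformly in the orbit.

\textup{(iii)} Suppose that $u=0$, $x=X\leq1$ and $0<v\leq\infty$ at some
moment. Then $v>0$ and $x<X$ at all later times.
\end{lemma}

\begin{proof}
(i) We have $dE_1/dx=\eps/s^2$, and for given $x$ the value of $s$ is
larger on the way out.

(ii) While $x\geq2$ we have $|u|\leq1$, and also $y\leq2$ because
$U\geq1$. Then $\dot v\leq-\frac18$, so the second electron collides in
every time interval of length $12$.

(iii) The function $G=E_2+\eps/(X+y)$ starts at $1/X-1\geq0$. As long as
$v>0$, part (i) gives $x<X$, so that
$\dot G=\eps v\big(s^{-2}-(X+y)^{-2}\big)\geq0$. Thus
$\frac12v^2\geq(1-\eps)/y$, and $v$ cannot reach zero.
\end{proof}

\section{Jacobi fields}

Consider on $\Sigma$ the one-forms
$$
   w=-\frac{du}{f_1}+\frac{dv}{f_2},\qquad
   e=f_1\,dx+u\,du=-f_2\,dy-v\,dv .
$$
They vanish on the flow direction, and $w\wedge e=dx\wedge du+dy\wedge dv$.
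They are smooth at binary collisions, as one sees from
$-du/f_1=x^2d\eta/(\eta^2\varphi_1)$. The form $w$ measures the
displacement transverse to a geodesic in momentum space. We use the same
letters for the values of these forms on a solution of the linearized flow.

\begin{lemma}\label{lem:jacobi}
The Jacobi equation is
$$
   \dot w=-\mu w-Ae,\qquad \dot e=guv\,w+\mu e,
$$
where
$$
   \mu=g\Big(\frac v{f_1}+\frac u{f_2}\Big),\qquad
   A=\frac{U_{xx}}{f_1^2}+\frac{2g}{f_1f_2}+\frac{U_{yy}}{f_2^2}>0 .
$$
\end{lemma}

\begin{proof}
For a linearized solution $(\delta x,\delta y,\delta u,\delta v)$ put
$w_1=-\delta u/f_1$ and $w_2=-\delta v/f_2$. Then $w=w_1-w_2$,
$\delta x=uw_1+e/f_1$ and $\delta y=vw_2-e/f_2$. Using
$df_1=-U_{xx}dx+g\,dy$ and $df_2=g\,dx-U_{yy}dy$ we find
\begin{align*}
   f_1\dot w_1&=\delta f_1-w_1\dot f_1
      =-U_{xx}\frac e{f_1}-g\frac e{f_2}-gvw,\\
   f_2\dot w_2&=\delta f_2-w_2\dot f_2
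      =U_{yy}\frac e{f_2}+g\frac e{f_1}+guw,\\
   \dot e&=\dot f_1\,\delta x-u\,\delta f_1=g(v\,\delta x-u\,\delta y).
\end{align*}
This yields the equations. The number $A$ is the Hessian of $U$ on the
vector $(1/f_1,-1/f_2)$, so it is positive by Lemma~\ref{lem:convex}.
\end{proof}

For a function $\psi$ along an orbit define the quadratic form
$Q=-w(e+\psi w)$. By Lemma~\ref{lem:jacobi},
\begin{equation}\label{eq:Q}
   \dot Q=A(e+\psi w)^2-\mathcal R(\psi)\,w^2,\qquad
   \mathcal R(\psi)=\dot\psi+guv-2\mu\psi+A\psi^2 .
\end{equation}
The term $\mathcal R(0)=guv$ plays the role of the curvature. Our aim is to
find $\psi$ with $\mathcal R(\psi)\leq0$.

\section{The integrated curvature}

Collisions and turning points cut an orbit into open time intervals, which
we call {\em phases}. A phase is {\em expanding} if $u,v>0$, {\em
contracting} if $u,v<0$, and {\em mixed} otherwise. The curvature term is
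negative exactly in the mixed phases. Since $U\geq1$, the electrons cannot
both escape, so an expanding phase ends at a turning point after finite
time.

\begin{proposition}\label{prop:integral}
Suppose that the first electron collides at time $t_c$ with $v>0$, and let
$(t_c,t_1)$ be the expanding phase that follows. Let $(t_0,t_c)$ be
contained in the preceding mixed phase, and assume that $u(t_0)=0$ or
$x(t_0)=y(t_0)$. Then
$$
   I_+:=\int_{t_c}^{t_1}\frac{2uv}{s^3}\,dt\ <\
   I_-:=\int_{t_0}^{t_c}\frac{2|u|v}{s^3}\,dt .
$$
\end{proposition}

\begin{proof}
On $(t_0,t_1)$ the function $y$ increases and $v$ decreases. Both integrals
have the form $\int 2v(x+y)^{-3}|dx|$. If $u(t_0)=0$, then
$x(t_1)\leq x(t_0)$ by Lemma~\ref{lem:elementary}(i). For each $x$ the
integrand is strictly smaller on the way out, so $I_+<I_-$.

Otherwise we rescale so that $x(t_0)=y(t_0)=1$. Write $p=-u$ on
$[t_0,t_c)$, let $p_0,v_0>0$ be the values of $p,v$ at $t_0$, and set
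$\zeta=1-\eps/4\geq\frac78$. Note that $\varphi_1>\zeta>\varphi_2$ whenever
$x<y$.

\medskip\noindent
{\em Case 1: $p_0\geq v_0$.} Let $K_c$ be the value of $v/y^2$ at $t_c$. We
show that $I_+\leq\frac34K_c<I_-$.

Put $B=\frac14(3-2\xi+3\xi^2)\geq\frac23$. Differentiation gives
$$
   s^3\frac d{dt}\Big(\frac{vB}{s^2}\Big)+2uv
   =-sf_2B+3\xi(1-\xi)uv-\Big(\frac32(1-\xi)+3\xi^2\Big)v^2 .
$$
We drop the term $-3\xi^2v^2$, maximize over $v$, and use
$u^2\leq2U\leq 2/\big(s\xi(1-\xi)\big)$. This bounds the right hand side by
$$
   -sf_2B+\frac32\xi^2(1-\xi)u^2
   \leq\frac1s\Big(-\frac23\Big(\frac1{(1-\xi)^2}-\frac12\Big)+3\xi\Big)
   =\frac{(1-\xi)^2(1+9\xi)-2}{3s(1-\xi)^2}.
$$
The maximum of $(1-\xi)^2(1+9\xi)$ on $[0,1]$ is $4000/2187<2$, attained at
$\xi=7/27$. Integrating over $(t_c,t_1)$ we get $I_+\leq\frac34K_c$.

On $(t_0,t_c)$ the ratio $\rho=x/y$ decreases from $1$ to $0$, and
$$
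   I_-=\int_0^1\frac{2K\,d\rho}{(1+\rho)^3},\qquad
   \frac1K=\frac{y^2}v+\frac{xy}p .
$$
Since $K\to K_c$ at the collision and
$\int_0^12(1+\rho)^{-3}d\rho=\frac34$, it suffices to show that $K$ is
strictly decreasing in time. With $n_1=xp^2$ and $n_2=yv^2$ we compute
\begin{equation}\label{eq:K}
   \frac{n_1}y\,\frac d{dt}\Big(\frac1K\Big)
   =n_1+\varphi_2\frac{n_1}{n_2}-\varphi_1+\frac{x^2pv}{y}.
\end{equation}
From $p\geq p_0\geq v_0\geq v$ we get $s\leq2$, and so $\xi\geq x/2$. From
$\varphi_1\geq\zeta$ we get
$$
   n_1\geq xp_0^2+2\zeta(1-x).
$$
If $p_0^2\geq\zeta$, then
$n_1\geq\zeta+\zeta(1-x)\geq1-\eps x^2/4\geq\varphi_1$. If
$p_0^2\leq\zeta$, then $n_2\leq(2-x)p_0^2\leq n_1$ and
$n_1\geq\eps(1-x)\geq\eps(1-2\xi)=\varphi_1-\varphi_2$. In both cases
\eqref{eq:K} is positive.

\medskip\noindent
{\em Case 2: $p_0\leq v_0$.} Choose the origin of time so that $t_c=2t_0$.
Let $z(\tau)=x(t_c-\tau)$ for $0<\tau\leq t_0$, and continue $z$ beyond
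$t_0$ as a solution of $\ddot z=-\zeta/z^2$ for as long as $\dot z>0$. Then
$\ddot z=-\varphi/z^2$ with $\frac78\leq\varphi\leq1$. Because $H<0$ we
have $p_0^2<U(1,1)=2\zeta$. The function $\frac12\dot z^2-1/z$ increases up
to $\tau=t_0$, and $\frac12\dot z^2-\zeta/z$ is constant afterwards. Hence
$z\dot z^2<2$ throughout.

We claim that during $(t_c,t_1)$ the first electron passes each position at
most as fast as $z$ does. For $x\leq1$ this is
Lemma~\ref{lem:elementary}(i). For $x\geq1$, and as long as $x<y$, the
function $\frac12u^2-\zeta/x$ decreases, while $\frac12v^2-\zeta/y$ has been
increasing since $t_0$. So
$$
   \frac{u^2}2-\frac\zeta x\leq\frac{p_0^2}2-\zeta
   \leq\frac{v_0^2}2-\zeta<\frac{v^2}2-\frac\zeta y .
$$
At a first moment with $x=y$ this would give $u<v$, which is impossible.
Thus $x<y$ on $(t_c,t_1)$, and the first inequality proves the claim.

Write $x(t_1)=z(\sigma_1)$. By the claim, the electron reaches the position
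$z(\sigma)$ no earlier than at time $t_c+\sigma$. Therefore
$t_c+\sigma_1\leq t_1$ and
\begin{equation}\label{eq:D}
   I_+\leq\int_0^{\sigma_1}D(\sigma,t_c+\sigma)\,d\sigma,\qquad
   I_-=\int_0^{t_0}D(\tau,t_c-\tau)\,d\tau,\qquad
   D(\tau,t)=\frac{2\dot z(\tau)v(t)}{(z(\tau)+y(t))^3}.
\end{equation}

Lemma~\ref{lem:radial} applies to $z$, which starts from $0$ at $\tau=0$.
It also applies to $y$ on $[t_0,t_1)$, because
$t_0\geq\Theta(1,p_0)\geq\Theta(1,v_0)$. Denote the resulting functions by
$\alpha_z,\gamma_z$ and $\alpha_y,\gamma_y$. For any two times and any
$\lambda\in[0,\frac12]$ we have
\begin{equation}\label{eq:exponents}
   \gamma_z+\gamma_y+3\lambda\alpha_z+3(1-\lambda)\alpha_y\geq2 .
\end{equation}
Indeed, the left hand side is affine in $\lambda$. It is at least
$\frac14+\frac74$ for $\lambda=0$, and at least $1+1$ for
$\lambda=\frac12$.

Fix $\tau\in(0,t_0)$, and put $t=t_c-\tau$ and
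$\lambda=z(\tau)/(z(\tau)+y(t))\leq\frac12$. By \eqref{eq:exponents} the
function
$$
   r\longmapsto\frac{r^2\,\dot z(r\tau)\,v(rt)}
   {z(r\tau)^{3\lambda}\,y(rt)^{3(1-\lambda)}}
$$
is nonincreasing for $r\geq1$, as long as $r\tau<\sigma_1$ and $rt<t_1$.
The inequality between the weighted arithmetic and geometric means gives
$$
   \frac{z(r\tau)+y(rt)}{z(\tau)+y(t)}\geq
   \Big(\frac{z(r\tau)}{z(\tau)}\Big)^{\lambda}
   \Big(\frac{y(rt)}{y(t)}\Big)^{1-\lambda}.
$$
Hence $r^2D(r\tau,rt)\leq D(\tau,t)$ in this range. Now substitute
$$
   \sigma=r\tau,\qquad r=\frac{t_c}{t_c-2\tau}
$$
in the first integral of \eqref{eq:D}. Then $t_c+\sigma=r(t_c-\tau)$ and
$d\sigma=r^2d\tau$, and $\tau$ runs through a proper subinterval of
$(0,t_0)$. We conclude that $I_+<I_-$.
\end{proof}

\section{A monotone quadratic form}

We now pass from the integral inequality to the Riccati inequality
$\mathcal R(\psi)\leq0$.

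\begin{lemma}\label{lem:riccati}
In the situation of Proposition~\ref{prop:integral} there are a time
$t_*\in(t_0,t_c)$ and a continuous function $\psi$ on $[t_*,t_1]$, vanishing
at both ends, which is smooth with $\mathcal R(\psi)\leq0$ away from
$t_*,t_c,t_1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:integral} there is $t_*\in(t_0,t_c)$ such that
$\int_t^{t_1}guv$ vanishes for $t=t_*$ and is positive for $t_*<t<t_1$.
Define
$$
   b(t)=\frac1{v(t)}\int_t^{t_1}guv,\qquad \psi=\frac{vbf_2}{f_2+b}.
$$
As $0\leq\psi\leq vb$, the function $\psi$ tends to zero at both ends.
Inserting $\psi$ into \eqref{eq:Q} and using $\dot f_2=gu-U_{yy}v$, we get
$$
   \Big(\frac{f_2+b}{f_2}\Big)^2\mathcal R(\psi)
   =\frac d{dt}(vb)+guv-b^2-\frac{2gv^2b}{f_1}+\frac{U_{xx}v^2b^2}{f_1^2}.
$$
The first two terms cancel. So we have to prove that
\begin{equation}\label{eq:goal}
   \frac{U_{xx}}{f_1^2}\leq\frac1{v^2}+\frac{2g}{f_1b}.
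\end{equation}

Fix $t$ and let $X$ be the maximum of $x$ on $[t,t_1]$. On this interval
the function $\eps v\big(s^{-2}-(X+y)^{-2}\big)$ is nonnegative, and its
derivative is at most $-guv$. Moreover, $E_2$ increases, and it is less
than $1/X$ when $x=X$. Hence at time $t$
$$
   b\leq\eps\Big(\frac1{s^2}-\frac1{(X+y)^2}\Big),\qquad
   \frac{v^2}2\leq\frac1y+\frac1X .
$$
Rescale so that $x+y=1$ at time $t$, and put $d=1-1/(X+y)\in(0,1)$. Since
$(2-d)(1+d^2)\leq2$, the two bounds give
$$
   \frac\eps b\geq\frac1{d(2-d)}\geq\frac12\Big(\frac1d+d\Big),\qquad
   \frac1{v^2}\geq\frac{y(x+yd)}2 .
$$
Write $\varphi=\varphi_1=1-\eps x^2$. Then
$U_{xx}/f_1^2=2x(1-\eps x^3)/\varphi^2$ and $2g/f_1=4\eps x^2/\varphi$.
Multiplying \eqref{eq:goal} by $2\varphi^2$, we see that it follows from
\begin{equation}\label{eq:goal2}
   4x(1-\eps x^3)\leq\varphi^2xy+\frac{4x^2\varphi}d
   +\varphi(4x^2+\varphi y^2)d .
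\end{equation}
The sum of the last two terms is at least
$$
   4x\varphi\sqrt{4x^2+\varphi y^2}\geq
   4x\varphi\sqrt{\tfrac72x^2+(1-x)^2}\geq x\varphi\big(3+\tfrac95x\big).
$$
Here the second step amounts to $175-1070x+1719x^2\geq0$, which holds
because the discriminant is negative. Finally, using
$\varphi^2\geq1-2\eps x^2$,
$$
   \varphi^2(1-x)+\varphi\big(3+\tfrac95x\big)-4(1-\eps x^3)
   \geq\tfrac45x-\eps x^2(5-4x)\geq\big(\tfrac45-\tfrac{25}{32}\big)x>0 .
$$
This proves \eqref{eq:goal2}.
\end{proof}

\begin{proposition}\label{prop:form}
On every orbit segment in $\Sigma$ which begins and ends at turning points
there is a continuous function $\psi$, vanishing at all turning points,
such that $Q=-w(e+\psi w)$ is nondecreasing along each solution of the
Jacobi equation. If the segment contains a collision in its interior and
$(w,e)\neq0$, then the final value of $Q$ is larger than the initial one.
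\end{proposition}

\begin{proof}
Velocities decrease except at collisions. So each expanding phase of the
segment begins with a collision and is preceded by a mixed phase of the
segment. That mixed phase begins with a turning point of the colliding
electron or with a collision of the other one. In the second case it
contains exactly one moment with $x=y$. Thus Lemma~\ref{lem:riccati}
defines $\psi$ on the expanding phase and on a final part of the mixed
phase. Time reversal, combined with $\psi\mapsto-\psi$, preserves
$\mathcal R$. So the lemma also defines $\psi$ on each contracting phase
and on an initial part of the mixed phase after it.

If both constructions use the same mixed phase, then it is bounded by two
collisions, and the two parts lie on opposite sides of the moment with
$x=y$. Hence the intervals used do not overlap, and each mixed phase
retains an open subinterval. On these subintervals we set $\psi=0$, so that
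$\mathcal R(\psi)=guv<0$. Now $Q$ is continuous, and by \eqref{eq:Q} we
have $\dot Q\geq0$ except at finitely many times. On the retained
subintervals $\dot Q$ is positive definite. Every collision is adjacent to
a mixed phase, which gives the last assertion.
\end{proof}

\section{The return map}

\subsection{Coordinates}
Along an orbit let $\vartheta$ be the continuous increasing function with
$$
   d\vartheta=-\frac2\pi\,\frac{dv}{(1+v^2)^2}
$$
which is an integer at the collisions of the second electron. It is defined
up to adding an integer, and $v=0$ corresponds to
$\vartheta\in\frac12+\Z$. For fixed $x$ the function $U(x,\cdot)$ decreases
from $\infty$ to $1/x$. So the surface $\{u=0\}\subset\Sigma$ is the
quotient by $\vartheta\mapsto\vartheta+1$ of
$$
   \cS=\big\{(\vartheta,x)\ :\ x>0,\ x\big(1+\tfrac12v^2\big)>1\big\}.
$$
This set contains $\R\times(1,\infty)$, and it contains no point with
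$x\leq1$ and $\vartheta\in\frac12+\Z$. On $\cS$ we have
\begin{equation}\label{eq:coordinates}
   w=-\frac{\pi(1+v^2)^2}{2f_2}\,d\vartheta,\qquad e=f_1\,dx .
\end{equation}
Both coefficients are continuous and nonzero, also at $v=\infty$, where
$yv^2\to2$.

The functions $(\vartheta,x)$ are $C^1$ coordinates on the local space of
orbits. For $\vartheta\notin\Z$ this holds by transversality. Near an
integer, parametrize the orbits by the values $(x_c,u_c)$ of $(x,u)$ at the
collision of the second electron. As $u$ is strictly decreasing,
$(\vartheta,x)$ depends continuously on $(x_c,u_c)$, and smoothly for
$u_c\neq0$. By \eqref{eq:coordinates} and the smoothness of $w,e$ on
$\Sigma$, its differential extends continuously and invertibly to $u_c=0$.

Starting at $P\in\cS$, the first electron falls and reaches the nucleus in
finite time. During the fall $E_1<0$, so \eqref{eq:energies} gives
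$\frac12v^2\geq(1-\eps)/y-1$. Each flight of the second electron within the
fall therefore reaches $y\geq\frac12$ and takes a definite amount of time.
So there are finitely many such flights, and $\vartheta$ has a finite limit
$\vartheta_c(P)$ at the end of the fall. If $\vartheta_c(P)\in\Z$, the
orbit ends in a triple collision, preceded by a contracting phase.
Otherwise the collision is binary, and the first electron either escapes or
reaches its next turning point $T(P)\in\cS$. The domain of $T$ is open, and
$T$ is an injective $C^1$ map which preserves the area $|w\wedge e|$.

\subsection{Near triple collision}

\begin{lemma}\label{lem:triple}
Let $\vartheta_c(P)\in\Z$ and $M>0$. The orbit of any point sufficiently
close to $P$ follows that of $P$ into its last contracting phase. If this
phase does not end in a triple collision, then the electron which collides
moves outwards with speed at least $M$ forever after, while the other one
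stays at distance less than $1$.
\end{lemma}

\begin{proof}
Fix a time $t'$ in the last contracting phase of $P$ at which
$x,y<\frac12$. For a nearby orbit let $x'=x(t')$. By symmetry, assume that
its contracting phase ends with $x=0$ and $y=h>0$. Then $h\to0$ as the
initial point tends to $P$.

Regard $y$ and $|u|$ as functions $y_-,p_-$ of $x$ before the collision and
$y_+,p_+$ after it. By \eqref{eq:energies},
\begin{equation}\label{eq:kick}
   p_+(x)^2-p_-(x)^2=2\eps\int_0^x
   \Big(\frac1{(a+y_+(a))^2}-\frac1{(a+y_-(a))^2}\Big)\,da .
\end{equation}
For small $x$ we have $y_+<h<y_-$. As long as $y_+<y_-$ we get
$p_+>p_->0$. At a first point of $(0,x']$ with $y_+=y_-$, conservation of
energy would make $|v|$ smaller on the way out than on the way in. This
would give $dy_+/dx<dy_-/dx$, which is impossible. So $y_+<y_-$ on
$(0,x']$.

Between $t'$ and the collision, $E_2$ decreases by at most $\eps/h$. So at
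the collision $hv^2=2+2hE_2$ lies in $[\frac12,3]$ for small $h$. Rescale
lengths by $1/h$. The data at the collision, including the energy, then lie
in a compact set on which $y=1$ and $v<0$. Hence there are constants
$c_1,c_2>0$ such that $[0,c_1h]$ contributes at least $c_2/h$ to the
integral in \eqref{eq:kick}. Consequently the value of $E_1$ when the
electron passes $x'$ again tends to infinity as $h\to0$. From then on $E_1$
increases, $u^2>2E_1$ and $y<1/E_1$. Before that, $u$ is even larger and
$y<y_-<1$.
\end{proof}

\subsection{Monotonicity}
We order $\cS$ by $P\leq P'$ if both coordinates of $P$ are at most those
of $P'$. A piecewise $C^1$ path is {\em increasing} if both coordinates are
nondecreasing along it.

\begin{proposition}\label{prop:monotone}
\textup{(i)} All four entries of $DT$ in the coordinates $(\vartheta,x)$
are positive.

\textup{(ii)} The function $\vartheta_c$ is continuous, and nondecreasing
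along increasing paths.

\textup{(iii)} On an increasing path along which $\vartheta_c\notin\Z$, the
domain of $T$ is an initial segment. If this segment is nonempty and
proper, then $x\circ T\to\infty$ at its end.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:coordinates}, a vector in the open positive quadrant has
$w<0$ and $Q>0$. By Proposition~\ref{prop:form} the inequality $Q>0$
persists, so $w$ never vanishes and stays negative. Hence $DT$ preserves
the open quadrant, and by continuity the closed one. Since $Q$ increases
strictly, nonzero boundary vectors are mapped to the interior.

(ii) Suppose $\vartheta_c(P)\notin\Z$. The collision is followed by a
turning point of one of the electrons, so the argument for (i) shows that
$w<0$ at the collision. There $w=dv/f_2$, so $d\vartheta_c\geq0$ on the
closed quadrant. Now suppose $\vartheta_c(P)=j\in\Z$. On nearby orbits
$\vartheta$ comes arbitrarily close to $j$ during the last contracting
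phase. If that phase ends with $x=0$, then $\vartheta_c\leq j$. Otherwise
$v\geq M$ forever after, by Lemma~\ref{lem:triple}, so $\vartheta$ stays
close to $j$. This proves continuity. Finally, a continuous function on an
interval which is locally nondecreasing wherever it is not an integer is
nondecreasing.

(iii) If $\vartheta_c(P)\notin\Z$ and $T$ is undefined at $P$, then
$x\to\infty$ along the orbit. So $x\circ T\to\infty$ as one approaches $P$
within the domain of $T$. By (i), such a point cannot be the left endpoint
of a component of the domain on the path.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\Lambda\subset\Sigma$ be compact and invariant. Its orbits return to
the compact set $\Lambda\cap\{u=0\}$ within bounded time. On this set
$Q=-we$ is a continuous nondegenerate quadratic form. By
Proposition~\ref{prop:form} the form $T^*Q-Q$ is positive definite, and by
compactness uniformly so. Therefore $DT$ strictly preserves the cone
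$\{Q\geq0\}$, and its iterates expand the vectors of this cone at a uniform
exponential rate. The same holds for $DT^{-1}$ and $\{Q\leq0\}$. This is
the standard criterion for uniform hyperbolicity, see \cite{Lew} or
\cite[Section 6.4]{KH}.
\end{proof}

\section{Symbolic dynamics}

For $P\in\cS$ let $j_n(P)$ be the integer part of $\vartheta_c(T^nP)$,
provided $T^nP$ is defined and $\vartheta_c(T^nP)\notin\Z$. The second
electron collides $j_{n+1}-j_n$ times between the corresponding collisions
of the first one. So admissible codes correspond to nondecreasing sequences
$(j_n)_{n\in\Z}$ with $j_n\to\pm\infty$ as $n\to\pm\infty$, up to an
additive constant. We call these sequences admissible too. By
Lemma~\ref{lem:elementary}(iii) and time reversal, a point of $\cS$ has
$x>1$ if the second electron collides both before and after it.

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
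Two points of $\cS$ with the same admissible sequence $(j_n)$ coincide.
\end{proposition}

\begin{proof}
Suppose that $P\neq P'$ are two such points. Time reversal acts by
$(\vartheta,x)\mapsto(-\vartheta,x)$, so we may assume $P\leq P'$. The
rectangle $[P,P']$ of points between them lies in
$\R\times(1,\infty)\subset\cS$. By Proposition~\ref{prop:monotone}, the
function $j_0$ is constant on it, and $T$ is defined on it and maps it into
$[TP,TP']$. The latter rectangle has nonempty interior. By induction, each
$j_n$ with $n\geq0$ is constant on $[P,P']$. Replacing the points by
iterates, we may assume that $[P,P']$ has nonempty interior and that
$j_1>j_0$.

Let $\mathcal B\subset\cS/\Z$ be the set of points for which all $j_n$ with
$n\geq0$ are defined, $j_n\to\infty$ and $j_1>j_0$. After the next
collision of the first electron, the orbit of such a point crosses the
surface $\{x=y,\ u>v\}$ transversally, because $\{x=y,\ u=v\}$ is
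invariant. The first such crossing defines an injective area preserving map
from $\mathcal B$ to this surface. There the area form is
$dx\wedge d(u+v)$, and $(u+v)^2<8/x-4$. So $\mathcal B$ has finite area.

The first return map $T_{\mathcal B}$ of $\mathcal B$ is injective and
preserves area. By Poincar\'e's theorem almost every pair of points is
recurrent under $T_{\mathcal B}\times T_{\mathcal B}$. Choose a recurrent
pair $R\leq R'$ of distinct points in $[P,P']$. They have the same numbers
$j_n$, and hence the same return times. So a subsequence of
$(T^nR,T^nR')$ converges to $(R,R')$ after integer translations of
$\vartheta$. The two translations eventually agree, since $j_0$ is locally
constant. It follows that the areas of the rectangles $[T^nR,T^nR']$
accumulate at the area of $[R,R']$.

However, these areas are strictly increasing in $n$. Indeed, $T$ maps each
rectangle onto a compact subset of the next one, and by
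Proposition~\ref{prop:monotone}(i) this subset misses two of the corners.
This is a contradiction.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:words}
Every finite nondecreasing sequence of integers occurs as
$j_0(P),\dots,j_n(P)$ for some $P\in\cS$.
\end{lemma}

\begin{proof}
Call an increasing path in $\cS$ {\em full of level $j$} if it starts at a
point with $x=1$ and $j<\vartheta<j+\frac12$, and if $x\to\infty$ along it.
Vertical rays provide examples. It suffices to show that for each $k\geq j$
such a path has a subpath on which $j_0=k$ and whose image under $T$ is
full of level $k$.

By Lemma~\ref{lem:elementary}(ii),(iii), the function $\vartheta_c$ starts
in $(j,j+\frac12)$ and tends to infinity along the path. By
Proposition~\ref{prop:monotone}(ii), the condition $k<\vartheta_c<k+1$
defines a nonempty subpath. Near its beginning $T$ is defined and takes
values in $\{x<1,\ k<\vartheta<k+\frac12\}$. This follows from
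Lemma~\ref{lem:elementary}(iii) if $k=j$. If $k>j$ it follows from
Lemma~\ref{lem:triple}, with the second electron colliding first. Near the
end of the subpath the first electron collides first and escapes, so $T$ is
undefined.

By Proposition~\ref{prop:monotone}, the image of an initial segment is
therefore an increasing path along which $x$ goes from below $1$ to
infinity. It cannot meet $\vartheta=k+\frac12$ while $x\leq1$. So its part
in $\{x\geq1\}$ is full of level $k$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(j_n)$ be admissible. Let $P_i\in\cS$ be points such that, for each
$n$, we have $j_n(P_i)=j_n$ for all large $i$. Then a subsequence converges
to a point $P\in\cS$ with $j_n(P)=j_n$ for all $n$.
\end{lemma}

\begin{proof}
For large $i$ the point $P_i$ has $j_{-1}<\vartheta<j_0+1$ and $x>1$. The
current flight of each electron contains a bounded number of collisions of
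the other one. So $x$ and $y$ are bounded by
Lemma~\ref{lem:elementary}(ii), and a subsequence converges to some
$P\in\cS$.

If $\vartheta_c(P)$ were an integer, then by Lemma~\ref{lem:triple} the
orbits of the $P_i$ would, at a fixed place of their code, end in a triple
collision or lose an electron. This contradicts admissibility. Hence
$j_0(P)=j_0$. The numbers $x(TP_i)$ are bounded by the argument above, so
$T$ is defined at $P$, and $TP_i\to TP$. Induction and time reversal finish
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Given an admissible sequence, Lemma~\ref{lem:words} provides points $P_i$
with $j_n(P_i)=j_n$ for $|n|\leq i$. Lemma~\ref{lem:compact} yields a point
with the whole sequence, and it is unique by
Proposition~\ref{prop:unique}.
\end{proof}

If an admissible code has period $n$, then by uniqueness its orbit closes
up after $n$ collisions. This is the correspondence between periodic orbits
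and cyclic words stated in the introduction.

\begin{corollary}\label{cor:measure}
For $Z\geq2$, the orbits in $\Sigma$ which exist for all times and along
which $x$ and $y$ are bounded fill a set of measure zero.
\end{corollary}

\begin{proof}
On such an orbit the durations of the flights are bounded above, so the
code is admissible. Every flight then reaches a distance greater than $1$,
so the durations are also bounded below. Hence for some $N\geq2$ the orbit
lies in the union $\Lambda_N$ of all orbits with a bi-infinite code that
has no run of more than $N$ equal symbols.

By Lemma~\ref{lem:compact} the set $\Lambda_N$ is compact. By Theorem~B it
is a suspension of a transitive subshift of finite type. It is locally
maximal, because orbits staying close to it obey the same bound on runs,
and it is hyperbolic by Theorem~A. Its cross section is totally
disconnected, so it contains no unstable manifold and is not an attractor.
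A basic hyperbolic set of a $C^2$ flow which is not an attractor has
measure zero \cite[Theorem 5.6]{BR}.
\end{proof}

\end{document}
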